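\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,cite,tikz}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\HH}{\textnormal{H}}
\newcommand{\inn}{\textnormal{in}}
\newcommand{\out}{\textnormal{out}}
\newcommand{\cp}{\textnormal{cp}}
\newcommand{\CA}{\textnormal{C}_1}
\newcommand{\CAz}{\textnormal{C}_0}
\newcommand{\CAc}{\textnormal{C}_{0,\cp}}
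\newcommand{\reg}{\mathcal{R}_1}
\newcommand{\regz}{\overline{\mathcal{R}}_0}
\newcommand{\regc}{\overline{\mathcal{R}}_{0,\cp}}
\newcommand{\dto}{\dashrightarrow}

\title{\textbf{Porting Bounds to Adversarial Networks:\\ A Short Proof and a Correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the result of Ravagnani and Kschischang that ports
bounds on the one-shot, zero-error and compound zero-error capacities from
point-to-point channels to the cuts of a multi-source network, and of the
resulting Singleton-type bound for multiple adversaries. The proof compares two
executions of the network and uses no algebra of channels. The original
statement, made for all cuts, is shown to be false. It is proved here for every
cut in which no vulnerable edge precedes another edge, and is replaced for
general cuts by a statement that is optimal in one shot. The capacity theorems
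for Hamming-type channels and for an error-adversary with access to all edges
are recovered in full.
\end{abstract}

\section{Introduction}

In this paper we give a short proof of the central result of Ravagnani and
Kschischang~\cite{RK}, their ``porting technique.'' Suppose that $L$ adversaries
act on disjoint sets $U_1,\dots,U_L$ of network edges, the $\ell$-th making at
most $t_\ell$ errors and $e_\ell$ erasures. Let $K$ be a cut between the sources
indexed by $J$ and a terminal. The adversaries induce on $K$ a point-to-point
channel $\HH_K$, and the result asserts that achievable rates satisfy
\begin{equation}\label{main}
\sum_{i\in J}\alpha_i \ \le\ \textnormal{C}(\HH_K)\ \le\
|K|-\sum_{\ell=1}^L\min\{2t_\ell+e_\ell,\,|K\cap U_\ell|\}
\end{equation}
for each of three notions of capacity $\textnormal{C}$. The first inequality is
the content of~\cite[Lemmas 6.2.1 and 6.2.3]{RK}, the second
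is~\cite[Theorem 4.3.1]{RK}, and their combination is~\cite[Theorem 7.2.1]{RK}.

Cut-set bounds for network error correction go back to Yeung and Cai~\cite{YC},
who proved the Singleton bound for one source and an unrestricted adversary.
Kim, Ho, Effros and Avestimehr~\cite{Kim} and Kosut, Tong and Tse~\cite{KTT}
studied links of unequal capacity and adversarial vertices. In those settings,
edges that cross a cut backwards can reveal the adversary's actions, and a
cut-set bound has to account for them. For several sources and an unrestricted
adversary, the capacity region was found in~\cite{Vye,MANIAC}, under an
asymptotic definition that differs from those of~\cite{RK}.

Backward edges affect~\eqref{main} as well. It is stated in~\cite{RK} for every
cut, and the resulting bound is quoted in that form in~\cite[Theorem 2.21]{BKR}
and~\cite[Section 2]{HKKR}. \emph{We do not prove it in that form, because it is
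false.} In Example~\ref{counter}, both bounds in~\eqref{main} equal $1$ while the
rate approaches $2$. We prove the second inequality with no restriction. We prove
the first, for all three capacities, whenever no vulnerable edge of $K$ precedes
another edge of $K$. For a single adversary with access to all edges, we prove
the combined bound for every cut.

The proof in~\cite{RK} develops a calculus of concatenations and unions of
channels, constructs a transfer channel from the cut to the terminal layer by
layer, and treats the three capacity regions in turn. Hamming-type channels are
analyzed separately. We replace this with one observation: a terminal cannot
distinguish two executions that deliver the same word on a cut.

Section~\ref{secmodel} recalls the model. In Section~\ref{secporting} we make the
observation precise and deduce the porting theorem for the three regions at once.
In Section~\ref{secbounds} we deduce the Singleton-type bound directly on the
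network, so that the point-to-point theorem becomes the case of a network with
two vertices. The pigeonhole argument used there is that of~\cite{YC}, and its
hypothesis is the ``downstream condition'' of~\cite[Definition 2 and Lemma 4]{Kim}.
The proof in~\cite{Kim} attacks two transmissions one after the other and follows
the effect of each error. We define the common received word by one recursion,
which removes this bookkeeping and lets the edges of different adversaries
interleave.

Section~\ref{secconstr} is a complement. It proves the matching achievability
results~\cite[Theorems 8.1.3, 8.2.1 and 8.3.1]{RK} with one union bound, in place
of rank-metric codes over a tower of fields. Section~\ref{secconcl} concludes.

\section{Channels, Networks, and Capacity Regions}\label{secmodel}

In this section we restate the definitions of~\cite{RK} that we need. Throughout,
$\mA$ is a finite alphabet with $|\mA|\ge2$, and $\hat\mA:=\mA\cup\{\star\}$, where
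$\star\notin\mA$ marks an erasure. Logarithms are in base $|\mA|$.

\subsection{Hamming-Type Channels}

\begin{definition}
A \textbf{channel} $\Omega:X\dto Y$ assigns to each $x\in X$ a non-empty set
$\Omega(x)\subseteq Y$. A code $\mC\subseteq X$ is \textbf{good} if the sets
$\Omega(x)$, $x\in\mC$, are pairwise disjoint. The \textbf{one-shot capacity}
$\CA(\Omega)$ is the maximum of $\log|\mC|$ over good codes. The
\textbf{zero-error capacity} is $\CAz(\Omega):=\sup_n\CA(\Omega^n)/n$, where
$\Omega^n(x^1,\dots,x^n):=\Omega(x^1)\times\dots\times\Omega(x^n)$.
\end{definition}

\begin{definition}
Fix pairwise disjoint sets $\bm U=(U_1,\dots,U_L)$, whose elements are called
\textbf{vulnerable}, and integers $t_\ell,e_\ell\ge0$. For a finite set $K$, the
\textbf{Hamming-type channel} $\HH_K=\HH_K\langle\bm U\rangle:\mA^K\dto\hat\mA^K$
acts as follows. For each $\ell$, among the entries indexed by $K\cap U_\ell$, at
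most $t_\ell$ are replaced by other symbols of $\mA$ and at most $e_\ell$ by
$\star$. Nothing else is changed. The \textbf{compound channel} and the
\textbf{compound zero-error capacity} are
\[
\HH_K^{n,\cp}(x):=\bigcup_{\bm V}\HH_K\langle\bm V\rangle^n(x),\qquad
\CAc(\HH_K):=\sup_n\CA(\HH_K^{n,\cp})/n,
\]
where $\bm V=(V_1,\dots,V_L)$ ranges over the tuples with $V_\ell\subseteq U_\ell$
and $|V_\ell|\le t_\ell+e_\ell$.
\end{definition}

\begin{notation}
We set $\sigma(K):=\sum_\ell\min\{2t_\ell+e_\ell,|K\cap U_\ell|\}$ and identify
$(\hat\mA^K)^n$ with $(\hat\mA^n)^K$. The symbol $\Gamma_K$ stands for $\HH_K^n$ in
the \textbf{ordinary model} and for $\HH_K^{n,\cp}$ in the \textbf{compound model}.
Note that $\HH_K^{n,\cp}(x)\subseteq\HH_K^n(x)$, with equality for $n=1$.
\end{notation}

\subsection{Networks and Their Executions}

A \textbf{network} is a finite directed acyclic multigraph with edge set $\mE$. Its
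vertices are divided into sources $S_1,\dots,S_N$, which have no incoming edges,
terminals $T\in\mathbf T$, which have no outgoing edges, and intermediate
vertices. The sets $U_\ell$ are now subsets of $\mE$. An edge $\varepsilon'$
\textbf{precedes} a different edge $\varepsilon$, written
$\varepsilon'\prec\varepsilon$, if some directed path leads from $\varepsilon'$ to
$\varepsilon$. For non-empty $J\subseteq\{1,\dots,N\}$ let
$\mathbf S_J:=\{S_i:i\in J\}$. A \textbf{cut} between $\mathbf S_J$ and $T$ is a set
of edges meeting every directed path from $\mathbf S_J$ to $T$. The least size of
such a cut is $\mu(\mathbf S_J,T)$.

\begin{definition}
A \textbf{network code} assigns a function $\hat\mA^{\inn(V)}\to\mA^{\out(V)}$ to
each intermediate vertex $V$. A \textbf{scheme} of length $n$ consists of network
codes $\mF^1,\dots,\mF^n$ and non-empty sets $\mC_i\subseteq(\mA^n)^{\out(S_i)}$. Its
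\textbf{rate} is the vector $\alpha$ with $\alpha_i=\frac1n\log|\mC_i|$. We write
$\alpha_J:=\sum_{i\in J}\alpha_i$.
\end{definition}

\begin{definition}
An \textbf{execution} with input $(c_1,\dots,c_N)\in\prod_i\mC_i$ specifies for each
edge $\varepsilon$ a \textbf{sent} word $x_\varepsilon\in\mA^n$ and a
\textbf{delivered} word $y_\varepsilon\in\hat\mA^n$, subject to two rules. Source
$S_i$ sends $c_i$. In the $k$-th use, each intermediate vertex sends the value of
its function in $\mF^k$ on the symbols delivered to it in that use.

The execution is \textbf{admissible} if $y\in\Gamma_{\mE}(x)$. The scheme is
\textbf{good} if, for every terminal $T$, admissible executions with different
inputs deliver different words on $\inn(T)$.
\end{definition}

The \textbf{one-shot capacity region} $\reg$ is the set of rates of good schemes of
length $1$. The \textbf{zero-error} and \textbf{compound zero-error capacity
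regions} $\regz$ and $\regc$ are the closures of the sets of rates of good schemes
in the ordinary and in the compound model, respectively. These are the regions
of~\cite[Subsection 5.4]{RK}, and they satisfy $\reg\subseteq\regz\subseteq\regc$.

\section{Porting Bounds to Networks}\label{secporting}

In this section we prove the lemma on which all our upper bounds rest, and we
derive from it the first inequality in~\eqref{main}.

\subsection{The Cut Lemma}

All our bounds define closed sets, so it suffices to prove them for the rate of
a good scheme.

\begin{notation}\label{setup}
Fix a good scheme of length $n$ and rate $\alpha$, and a cut $K$ between
$\mathbf S_J$ and a terminal $T$. Freeze each source outside $\mathbf S_J$ at one of
its codewords. The input then ranges over $M:=\prod_{i\in J}\mC_i$, and
$\log|M|=n\alpha_J$.

Let $c\in M$ and $z\in(\hat\mA^n)^K$. By recursion along $\prec$, there is a unique
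execution with input $c$ in which $K$ delivers $z$ and every other edge delivers
what is sent on it. Let $f(c,z)$ be the word sent on $K$ in this execution. Let
$g(c)$ be the word sent on $K$ when no edge is altered. Finally, let
\[
D(c):=\{z\in(\hat\mA^n)^K : z\in\Gamma_K(f(c,z))\}.
\]
This is the set of words that the adversaries can deliver on $K$ by acting only
on $K$.
\end{notation}

\begin{lemma}\label{cutlemma}
The following hold.
\begin{enumerate}\setlength\itemsep{0em}
\item The entry $f(c,z)_\varepsilon$ depends only on $c$ and on the entries
$z_{\varepsilon'}$ with $\varepsilon'\prec\varepsilon$. If these agree with the
corresponding entries of $g(c)$, then $f(c,z)_\varepsilon=g(c)_\varepsilon$.
\item The sets $D(c)$, $c\in M$, are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from the recursion and from $f(c,g(c))=g(c)$.

Let $z\in D(c)\cap D(c')$. The executions defined by $(c,z)$ and $(c',z)$ are then
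both admissible. Call an edge \emph{bad} if it delivers different words in the
two. A bad edge is not in $K$, so different words are sent on it. Its tail is
therefore a source in $\mathbf S_J$ or a vertex with a bad incoming edge. Walking
backwards from a bad edge of $\inn(T)$ would thus produce a path from
$\mathbf S_J$ to $T$ that avoids $K$. Hence $\inn(T)$ has no bad edge, and $c=c'$
because the scheme is good.
\end{proof}

\subsection{The Porting Theorem}

\begin{definition}
A cut $K$ is \textbf{feedback-free} if no vulnerable edge of $K$ precedes another
edge of $K$. In particular, every antichain cut is feedback-free.
\end{definition}

\begin{theorem}\label{porting}
Let $K$ be a feedback-free cut between $\mathbf S_J$ and a terminal. Then
\[
\alpha_J\le\CA(\HH_K)\ \text{ on }\reg,\qquad
\alpha_J\le\CAz(\HH_K)\ \text{ on }\regz,\qquad
\alpha_J\le\CAc(\HH_K)\ \text{ on }\regc.
\]
\end{theorem}

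\begin{proof}
A word $z\in\Gamma_K(g(c))$ differs from $g(c)$ only on vulnerable edges, and these
precede no edge of $K$. So $f(c,z)=g(c)$ by part 1 of Lemma~\ref{cutlemma}. Thus
$\Gamma_K(g(c))\subseteq D(c)$, and by part 2 the sets $\Gamma_K(g(c))$, $c\in M$, are
pairwise disjoint. Hence $g(M)$ is a good code for $\Gamma_K$ with $|M|$ elements,
and $n\alpha_J\le\CA(\Gamma_K)$. This gives all three bounds.
\end{proof}

For adversaries of other types, \cite[Lemma 6.2.1]{RK} takes the factorization
through the cut as a hypothesis. That conditional statement holds for every cut,
and we include it for completeness. The inclusion below has the direction used in
the proof in~\cite{RK}; it is printed reversed in the statement there.

\begin{proposition}\label{conditional}
Consider an arbitrary adversary that acts separately in each network use, a cut
$K$ between $\mathbf S_J$ and $T$, and a channel $\Omega:\mA^K\dto\hat\mA^K$. Suppose
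that for each network code and each value of the frozen sources there is a
function $\psi$ with the following property: in one use, if an input has
error-free word $x$ on $K$ and $z\in\Omega(x)$, then the adversary can make $T$
receive $\psi(z)$ from that input. Then $\alpha_J\le\CA(\Omega)$ on the one-shot
region and $\alpha_J\le\CAz(\Omega)$ on the zero-error region.
\end{proposition}

\begin{proof}
Let $\psi_k$ be the function for the $k$-th use. If
$(z^1,\dots,z^n)\in\Omega^n(g(c))\cap\Omega^n(g(c'))$, then $T$ can receive
$(\psi_1(z^1),\dots,\psi_n(z^n))$ from both $c$ and $c'$, so $c=c'$. Hence
$n\alpha_J\le\CA(\Omega^n)$.
\end{proof}

\section{Capacity Regions: Upper Bounds}\label{secbounds}

In this section we obtain the Singleton-type bound from Lemma~\ref{cutlemma}, first
for networks and then for point-to-point channels. We then show what changes
for cuts that are not feedback-free.

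\subsection{The Singleton-Type Bound}

\begin{theorem}\label{singleton}
Let $K$ be any cut between $\mathbf S_J$ and a terminal. Let $W\subseteq K$ be a set
of vulnerable edges with $|W\cap U_\ell|\le2t_\ell+e_\ell$ for all $\ell$, such that no
edge of $W$ precedes an edge of $K\setminus W$. Then $\alpha_J\le|K|-|W|$ on $\regc$,
and hence on all three regions.
\end{theorem}

\begin{proof}
Use Notation~\ref{setup} in the compound model. It suffices to show that $c=c'$
whenever $g(c)$ and $g(c')$ agree on $K\setminus W$, since this gives
$|M|\le|\mA|^{n(|K|-|W|)}$.

Partition $W$ into sets $W_1$, $W_2$, $W_\star$ that meet each $U_\ell$ in at most
$t_\ell$, $t_\ell$, $e_\ell$ edges, respectively. By part 1 of Lemma~\ref{cutlemma},
we can define $z$ by recursion along $\prec$ as
\[
z_\varepsilon:=
\begin{cases}
g(c)_\varepsilon=g(c')_\varepsilon & \text{if }\varepsilon\in K\setminus W,\\
f(c',z)_\varepsilon & \text{if }\varepsilon\in W_1,\\
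f(c,z)_\varepsilon & \text{if }\varepsilon\in W_2,\\
(\star,\dots,\star) & \text{if }\varepsilon\in W_\star.
\end{cases}
\]
No edge of $K\setminus W$ is preceded by an edge of $W$, so the same part of the
lemma gives $f(c,z)=f(c',z)=z$ on $K\setminus W$. Therefore, in all $n$ uses, $z$
differs from $f(c,z)$ only by errors in $W_1$ and erasures in $W_\star$, and from
$f(c',z)$ only by errors in $W_2$ and erasures in $W_\star$. Thus
$z\in D(c)\cap D(c')$, and $c=c'$ by part 2.
\end{proof}

\begin{corollary}\label{cutset}
On all three regions we have $\alpha_J\le|K|-\sigma(K)$ for every feedback-free cut
$K$ between $\mathbf S_J$ and a terminal $T$. If $L=1$ and $U_1=\mE$, this holds for
every cut, and therefore
\[
\alpha_J\le\max\{0,\ \mu(\mathbf S_J,T)-2t_1-e_1\}.
\]
\end{corollary}

\begin{proof}
In the first case let $W$ consist of $\min\{2t_\ell+e_\ell,|K\cap U_\ell|\}$ edges
from each $K\cap U_\ell$. In the second let $W$ consist of the last $\sigma(K)$ edges
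of $K$ in a linear extension of $\prec$.
\end{proof}

\subsection{Capacities of Hamming-Type Channels}

We now recover~\cite[Theorem 4.3.1]{RK}, which contains the second inequality
in~\eqref{main}.

\begin{theorem}\label{hamming}
For every finite non-empty set $K$ and every $n\ge1$ we have
\[
n\,\CA(\HH_K)\le\CA(\HH_K^n)\le\CA(\HH_K^{n,\cp})\le n\,(|K|-\sigma(K)).
\]
Hence $\CA(\HH_K)\le\CAz(\HH_K)\le\CAc(\HH_K)\le|K|-\sigma(K)$. Equality holds
throughout if $\mA=\F_q$ with $q\ge|K|$.
\end{theorem}

\begin{proof}
The $n$-th power of a good code is good, and
$\HH_K^{n,\cp}(x)\subseteq\HH_K^n(x)$. This gives the first two inequalities. The
third is Corollary~\ref{cutset} for one source joined to one terminal by parallel
edges indexed by $K$.

Two words with a common output under $\HH_K$ differ only in vulnerable
coordinates, and in at most $2t_\ell+e_\ell$ coordinates of each $K\cap U_\ell$. Their
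Hamming distance is therefore at most $\sigma(K)$. Evaluating the polynomials of
degree less than $|K|-\sigma(K)$ at $|K|$ distinct points of $\F_q$ gives a
Reed--Solomon code with $q^{|K|-\sigma(K)}$ words, at mutual distance greater than
$\sigma(K)$. This code is good for $\HH_K$, which forces equality throughout.
\end{proof}

\subsection{Cuts With Feedback}

The following example shows that the hypothesis on the cut in
Theorem~\ref{porting} and Corollary~\ref{cutset} cannot be dropped. Its topology
is that of the four-node networks of~\cite{Kim}, where feedback is also used to
locate errors.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,
v/.style={circle,draw,inner sep=0pt,minimum size=1.9em}]
\node[v] (S) at (0,0) {$S$};
\node[v] (A) at (3,1.3) {$V_1$};
\node[v] (B) at (3,-1.3) {$V_2$};
\node[v] (T) at (6,0) {$T$};
\draw[->,dashed,bend left=14] (S) to node[fill=white,inner sep=1pt]{\small $\varepsilon_1$} (A);
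\draw[->,dashed,bend right=14] (S) to node[fill=white,inner sep=1pt]{\small $\varepsilon_2$} (A);
\draw[->,bend left=12] (S) to (B);
\draw[->,bend right=12] (S) to (B);
\draw[->,bend left=12] (A) to (B);
\draw[->,bend right=12] (A) to (B);
\draw[->,bend left=12] (A) to (T);
\draw[->,bend right=12] (A) to (T);
\draw[->] (B) to node[fill=white,inner sep=1pt]{\small $\varepsilon_3$} (T);
\end{tikzpicture}
\caption{The network of Example~\ref{counter}. Only the dashed edges are vulnerable.}
\label{fig}
\end{figure}

\begin{example}\label{counter}
In Figure~\ref{fig}, let $L=1$, $U_1=\{\varepsilon_1,\varepsilon_2\}$, $t_1=1$ and
$e_1=0$. The set $K=\{\varepsilon_1,\varepsilon_2,\varepsilon_3\}$ is a cut between $S$
and $T$, with $|K|-\sigma(K)=1$. All three capacities of $\HH_K$ equal $1$, by
Theorem~\ref{hamming} and because $\varepsilon_3$ is not vulnerable.

Let $r\ge2$ and $\mA=\{0,\dots,2r-2\}$. The source sends a pair
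$a\in\{0,\dots,r-1\}^2$ to both $V_1$ and $V_2$. Vertex $V_1$ reduces the pair it
receives modulo $r$, and sends the result $b$ to both $V_2$ and $T$. The difference
$a-b$ modulo $r$ has at most one non-zero entry, so it takes one of
$1+2(r-1)=|\mA|$ values. Vertex $V_2$ encodes this value on $\varepsilon_3$, and $T$
recovers $a$. Hence $\reg$ contains
\[
\log_{2r-1}(r^2)>1.
\]
For $r=2$, four messages are transmitted where~\eqref{main} allows three. As $r$
grows, the rate tends to $2$. This contradicts
\cite[Lemma 6.2.3, Theorems 7.1.1 and 7.2.1]{RK} as stated.
\end{example}

\begin{remark}
The step that fails is in~\cite[Subsection 6.1]{RK}, where the adversary on the cut
is applied to the error-free word. In our notation this assumes $f(c,z)=g(c)$.
In Example~\ref{counter}, an error on $\varepsilon_1$ can change what is sent on
$\varepsilon_3$.
\end{remark}

For an arbitrary cut, Lemma~\ref{cutlemma} says that $f$ is an error-correcting
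code with noiseless feedback, in the sense of Berlekamp~\cite{Ber}, with the
feedback limited by $\prec$. So bounds for such codes can be ported through every
cut. In one shot, nothing more can be deduced from $\HH_K$ and the order on $K$.

\begin{proposition}\label{sharp}
Let $n=1$, let $(K,\prec)$ be a finite non-empty poset, and let $M$ be a finite
non-empty set. Let $f:M\times\hat\mA^K\to\mA^K$ be such that $f(c,z)_\varepsilon$
depends only on $c$ and the $z_{\varepsilon'}$ with $\varepsilon'\prec\varepsilon$, and
such that the sets $D(c)$ are pairwise disjoint. Then $K$, with its order and its
channel $\HH_K$, is a cut of a single-source network for which $\log|M|\in\reg$.
\end{proposition}

\begin{proof}
Realize $K$ as a set of vertex-disjoint edges, and add a source $S$ and a terminal
$T$. Join $S$ to every tail, every head to $T$, and the head of $\varepsilon'$ to the
tail of $\varepsilon$ whenever $\varepsilon'\prec\varepsilon$. For each connection use
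enough non-vulnerable parallel edges to carry an element of $M$ or of $\hat\mA$.
The source sends $c$, each head forwards the symbol it receives, and the tail of
$\varepsilon$ sends $f(c,z)_\varepsilon$. The terminal learns a word $z\in D(c)$, and
hence $c$.
\end{proof}

\section{Capacity Regions: Constructions}\label{secconstr}

In this section we show that Corollary~\ref{cutset} is tight for one
error-adversary with access to all edges. The network code is chosen as
in~\cite{KM}. The source codes come from a Varshamov-type count, of the kind used
for one source in~\cite{CY,YYN}, split over sets of sources as is usual for
multiple-access channels. Random subspace codes serve a similar purpose
in~\cite{MANIAC}.

We use two standard facts. By Menger's theorem~\cite{Men}, there are
$\mu(\mathbf S_J,T)$ edge-disjoint directed paths from $\mathbf S_J$ to $T$. A
non-zero multivariate polynomial over $\F_q$ of degree less than $q$ is non-zero at
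some point with coordinates in $\F_q$.

\subsection{An Unrestricted Error-Adversary}

\begin{theorem}\label{achieve}
Let $L=1$, $U_1=\mE$, $t_1=t$ and $e_1=0$, and let
\[
\mP:=\{\alpha\in\mathbb R_{\ge0}^N:\ \alpha_J\le\max\{0,\mu(\mathbf S_J,T)-2t\}
\text{ for all $J\ne\emptyset$ and all $T\in\mathbf T$}\}.
\]
Let $\mA=\F_q^m$, where $m\ge1$ is arbitrary and $q$ is large enough in terms of the
network. Then
\[
\mP\cap\N^N\subseteq\reg\subseteq\regz\subseteq\regc=\mP,
\]
and linear network codes suffice for the first inclusion and for the equality.
\end{theorem}

\begin{proof}
Corollary~\ref{cutset} gives $\regc\subseteq\mP$. For $\alpha\in\mP$ with
$n\alpha\in\N^N$, we construct a scheme of length $n$ and rate $\alpha$ that is good
in the compound model. The case $n=1$ gives the first inclusion. Rounding down
shows that such points, over all $n$, are dense in $\mP$, which gives the equality.
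Put $r:=nm$, so that over the $n$ uses each edge carries a vector in $\F_q^r$.

Let each intermediate vertex send $\F_q$-linear combinations of what it receives,
with the same coefficients in every use. The entries of the transfer matrix from
the outgoing edges of $\mathbf S_J$ to $\inn(T)$ are polynomials in these
coefficients. Routing along edge-disjoint paths makes a minor of order
$\mu(\mathbf S_J,T)$ equal to $\pm1$, so this minor is a non-zero polynomial. The
product of these minors over all $J$ and $T$ has degree bounded in terms of the
network. For large $q$ we can therefore fix coefficients at which it is non-zero.

In an execution $(x,y)$ with input $c$, terminal $T$ now receives
$\Phi_T(c)+\Theta_T(y-x)$, where $\Phi_T$ and $\Theta_T$ are linear. On the inputs
that vanish outside $\mathbf S_J$, the map $\Phi_T$ has rank at least
$r\mu(\mathbf S_J,T)$. Let
\[
B_T:=\{\Theta_T(w):\ w\in(\F_q^r)^{\mE}\text{ is non-zero on at most $2t$ edges}\}.
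\]
This set is closed under scalar multiplication, and $|B_T|\le2^{|\mE|}q^{2tr}$.

Choose linear maps $G_i:\F_q^{r\alpha_i}\to(\F_q^r)^{\out(S_i)}$ independently and
uniformly at random, and write $Gu:=(G_1u_1,\dots,G_Nu_N)$. Let $u\ne0$ and
$J:=\{i:u_i\ne0\}$. Then $\alpha_J>0$, so $\alpha_J\le\mu(\mathbf S_J,T)-2t$ for every
$T$. Since $Gu$ is uniform over the inputs that vanish outside $\mathbf S_J$,
\[
\Pr[\Phi_T(Gu)\in B_T]\le2^{|\mE|}q^{2tr-r\mu(\mathbf S_J,T)}\le2^{|\mE|}q^{-r\alpha_J}.
\]
This event depends on $u$ only up to a non-zero scalar. Up to such scalars, each
$J$ arises from at most $q^{r\alpha_J}/(q-1)$ vectors $u$. Summing over $u$, $J$ and
$T$, the probability that some event occurs is at most
$|\mathbf T|\,2^{N+|\mE|}/(q-1)$, which is less than $1$ for large $q$.

Fix $G$ for which no event occurs, and let $\mC_i$ be the image of $G_i$. Since
$0\in B_T$, each $G_i$ is injective, so the rate is $\alpha$. In an admissible
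execution, $y-x$ is non-zero on at most $t$ edges. If two admissible executions
with inputs $Gu$ and $Gu'$ agree at $T$, then $\Phi_T(G(u-u'))\in B_T$, and so
$u=u'$. Hence the scheme is good.
\end{proof}

\begin{remark}
In~\cite[Theorem 8.2.1]{RK} the packet length is $m=\prod_i(\alpha_i+2t)$, and the
proof is written out for two sources. Theorem~\ref{achieve} allows $m=1$ and any
number of sources. On the other hand, the schemes of~\cite{MANIAC,RK} come with
algebraic decoders, and ours does not.
\end{remark}

\section{Conclusions}\label{secconcl}

We have derived the porting theorem of~\cite{RK}, its Singleton-type bound, and the
capacities of Hamming-type channels from one lemma on pairs of executions. Through
a feedback-free cut, bounds for ordinary codes can be ported to all three
capacity regions. Through a general cut this fails, and bounds for codes with
feedback must be used instead. Theorem~\ref{singleton} is one such bound. We leave
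open the exact size of the largest code with feedback for a given order on the
cut, which by Proposition~\ref{sharp} is the best one-shot bound that the cut alone
can provide.

\end{document}
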